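# Buchsbaum–Rim multiplicities of modules as mixed multiplicities of ideals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We express the Buchsbaum–Rim multiplicity and all associated multiplicities of any module of finite length over a Noetherian local ring by mixed multiplicities of ideals of minors. As a consequence we compute all associated multiplicities of a direct sum of cyclic modules. This problem had been solved by Kirby and Rees for nested ideals and by Hayasaka for the last two non-zero multiplicities.

## Introduction

We start with the definition of the multiplicities in question. Let $(A,\mathfrak m)$ be a Noetherian local ring of dimension $d\ge 1$ and let $C\neq 0$ be an $A$-module of finite length. Write $C=F/M$ with $F=A^r$ and $M\subseteq \mathfrak mF$. Identify $F$ with the linear forms of $S=A[T_1,\dots,T_r]$, so that $M^p\subseteq S_p$, and put
$$\Lambda(p,q):=\ell(S_{p+q}/M^pS_q).$$
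The *Buchsbaum–Rim multiplicity* $e(C)$ is defined by
$$\Lambda(p,0)=e(C)\frac{p^{d+r-1}}{(d+r-1)!}+O(p^{d+r-2})$$
[BR]. For $C=A/I$ it is the Samuel multiplicity $e(I)$. Kleiman and Thorup [KT] and Kirby and Rees [KR1] showed that $\Lambda(p,q)$ is a polynomial for $p,q\gg0$, of the form
$$\Lambda(p,q)=\sum_{j=0}^{d+r-1}e^j(C)\frac{p^{d+r-1-j}q^j}{(d+r-1-j)!\,j!}+\{\text{terms of lower degree}\}.$$
The integers $e^j(C)$ are the *associated multiplicities* of $C$. One has $e^0(C)=e(C)$ and $e^j(C)=0$ for $j\ge r$. These numbers are used in the study of integral dependence of modules and in equisingularity theory (see [KT], [GK]).

Multiplicities of ideals are much better understood than those of modules, and there have been several attempts to reduce the latter to the former. Jones [Jo] did this for certain monomial modules with $d=r=2$. Chan, Liu and Ulrich [CLU] used linkage to express $e(C)$ by Samuel multiplicities over two-dimensional Gorenstein rings. Bivià-Ausina [Bv] computed $e(C)$ from Newton polyhedra under a non-degeneracy condition.

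The associated multiplicities have been unknown even for a direct sum of cyclic modules $C=A/I_1\oplus\cdots\oplus A/I_r$. Kirby and Rees [KR2] expressed $e^0(C)$ by the mixed multiplicities of $I_1,\dots,I_r$, and they found all $e^j(C)$ when $I_1\subseteq\cdots\subseteq I_r$. Hayasaka took up the problem for arbitrary ideals and computed $e^{r-1}(C)$ in [Ha1] and $e^{r-2}(C)$ in [Ha2]. To our knowledge, the range $1\le j\le r-3$ has remained open. So there are two questions:

- Can the associated multiplicities of a direct sum of cyclic modules be expressed by multiplicities of ideals?
- Is there such an expression for every module of finite length, in every dimension?

We answer both by explicit formulas, with no hypothesis on the ring.

To state them we need some notation. For $\mathfrak m$-primary ideals $I_1,\dots,I_d$, the function $e(I_1^{a_1}\cdots I_d^{a_d})$ is a form of degree $d$ in $a_1,\dots,a_d$. Its coefficient at $a_1\cdots a_d$ is $d!$ times the *mixed multiplicity* $e(I_1,\dots,I_d)$ (see [Te1], [HS, Ch. 17]). Attach a variable $[I]$ to each $\mathfrak m$-primary ideal $I$, and put $[A]=0$. For a form $f$ of degree $d$ in these variables, define $\langle f\rangle$ by linear extension of
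$$\langle[I_1]\cdots[I_d]\rangle:=e(I_1,\dots,I_d).$$
Finally, let $h_d(y_1,\dots,y_k)$ be the sum of all monomials of degree $d$ in $y_1,\dots,y_k$.

**Theorems 1.3 and 2.2.** *Let $\varphi$ be a matrix whose columns generate $M$, written in any basis of $F$. Let $J_k$ be the ideal of $k\times k$ minors of the first $k$ rows of $\varphi$, with $J_0=A$, and put $\delta_k=[J_k]-[J_{k-1}]$. Then*
$$e(C)=\langle h_d(\delta_1,\dots,\delta_r)\rangle .$$
*If the residue field is infinite and the basis is general, then for $0\le j\le r-1$,*
$$e^j(C)=\langle h_d(\delta_1,\dots,\delta_{r-j})\rangle .$$

For a direct sum of cyclic modules the general choices disappear, and the formula involves only the Fitting ideals of the module.

**Theorem 2.3.** *Let $C=A/I_1\oplus\cdots\oplus A/I_r$, where the $I_i$ are arbitrary $\mathfrak m$-primary ideals. Put $E_k=\sum_{i_1<\dots<i_k}I_{i_1}\cdots I_{i_k}$. Then for $1\le k\le r$,*
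$$e^{r-k}(C)=\big\langle h_d\big([E_1],[E_2]-[E_1],\dots,[E_k]-[E_{k-1}]\big)\big\rangle .$$

We also write $e^{r-k}(C)$ as an integral combination of ordinary Buchsbaum–Rim multiplicities of direct sums of $k$ cyclic modules (Theorem 2.6). Hayasaka's two formulas are the cases $k=1,2$. A further consequence is a formula by volumes for the Buchsbaum–Rim multiplicity of every $\mathbb Z^d$-graded module of finite length over a polynomial ring (Corollary 3.2).

The proof takes place on a blow-up of $\operatorname{Spec}A$ on which $M$ has local triangular bases. Computing multiplicities on blow-ups is classical [Ra], [KT], and the use of a triangular form is a local version of the splitting principle [Fu, Section 3.2]. What makes it effective here is that the diagonal entries are the quotients $J_k/J_{k-1}$ of ideals of $A$ itself. Successive differences of polytopes appear in a similar way in the vector-valued Bernstein theorem of Kaveh, Khovanskii and Spink [KKS].

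Section 1 treats the Buchsbaum–Rim multiplicity. Section 2 contains the results on associated multiplicities, and Section 3 the formulas by volumes and some examples.

## 1. Buchsbaum–Rim multiplicity and ideals of minors

We keep the notation of the introduction. By a *model* we mean the blow-up $X\to\operatorname{Spec}A$ of an $\mathfrak m$-primary ideal. It is an isomorphism over the punctured spectrum, and its closed fibre has dimension $d-1$. Finitely many $\mathfrak m$-primary ideals become invertible on the blow-up of their product.

If $\mathcal F$ is a coherent sheaf on $X$, then $H^i(X,\mathcal F)$ has finite length for $i>0$. If $\mathcal F$ is supported on the closed fibre, this holds for $i=0$ too, and we put
$$\chi(\mathcal F):=\sum_i(-1)^i\ell(H^i(X,\mathcal F)).$$
Let $\mathcal S_p=S_p\otimes_A\mathcal O_X$, and let $\mathcal M^p\subseteq\mathcal S_p$ be the subsheaf generated by $M^p$. The first two lemmas are standard in substance. We prove them in the generality needed here.

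**Lemma 1.1.** *For every model $X$,*
$$\chi(\mathcal S_p/\mathcal M^p)=\ell(S_p/M^p)+O(p^{d+r-2}).$$

*Proof.* Let $R=\bigoplus_{p\ge0}M^p\subseteq S$. Every minimal prime of $R$ has the form $\mathfrak pS\cap R$ for a minimal prime $\mathfrak p$ of $A$. The quotient by it is a finitely generated domain over $A/\mathfrak p$ of transcendence degree at most $r$, so it has dimension at most $d+r$. Since $\mathfrak p\ne\mathfrak m$, it follows that $\dim R/\mathfrak mR\le d+r-1$.

Let $N$ be a finitely generated graded $R$-module whose components have finite length. Then a power of $\mathfrak m$ annihilates $N$, and therefore
$$\ell(N_p)=O(p^{d+r-2}).\tag{1}$$

The sheaf $\bigoplus_p\mathcal M^p$ is a quotient of $R\otimes_A\mathcal O_X$. By the graded finiteness theorem for proper morphisms [Gr, 3.3.1], each $\bigoplus_pH^i(X,\mathcal M^p)$ is a finitely generated $R$-module. Consider the natural maps
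$$\alpha_p:M^p\to H^0(X,\mathcal M^p),\qquad \beta_p:S_p\to H^0(X,\mathcal S_p).$$
They are isomorphisms on the punctured spectrum. By (1), the lengths of $\ker\alpha_p$, $\operatorname{coker}\alpha_p$ and $H^i(X,\mathcal M^p)$ for $i>0$ are $O(p^{d+r-2})$. The lengths of $\ker\beta_p$, $\operatorname{coker}\beta_p$ and $H^i(X,\mathcal S_p)$ for $i>0$ are constant multiples of $\operatorname{rank}S_p=O(p^{r-1})$. They satisfy the same bound because $d\ge1$.

By the long exact cohomology sequence, $\chi(\mathcal S_p/\mathcal M^p)$ differs by $O(p^{d+r-2})$ from the length of $H^0(X,\mathcal S_p)/H^0(X,\mathcal M^p)$. By the snake lemma, so does $\ell(S_p/M^p)$. ∎

Let $\mathcal D(X)$ be the monoid of effective Cartier divisors on $X$ supported on the closed fibre. If $I$ is $\mathfrak m$-primary and $I\mathcal O_X$ is invertible, we denote its divisor by $D(I)$. We put $D(A)=0$.

**Lemma 1.2.** *There is a symmetric $d$-linear form $\langle D_1\cdots D_d\rangle$ on the group generated by $\mathcal D(X)$ with the following properties.*

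(a) *For $D_1,\dots,D_s\in\mathcal D(X)$ and $n\in\mathbb N^s$,*
$$\chi(\mathcal O_{n_1D_1+\dots+n_sD_s})=\sum_{|\alpha|\le d}b_\alpha\binom{n_1}{\alpha_1}\cdots\binom{n_s}{\alpha_s},$$
*where the $b_\alpha$ are constants and $b_\alpha=\langle D_1^{\alpha_1}\cdots D_s^{\alpha_s}\rangle$ for $|\alpha|=d$.*

(b) *If two of $D_1,\dots,D_d\in\mathcal D(X)$ are disjoint, then $\langle D_1\cdots D_d\rangle=0$.*

(c) *If $I_1,\dots,I_d$ are $\mathfrak m$-primary and invertible on $X$, then*
$$\langle D(I_1)\cdots D(I_d)\rangle=e(I_1,\dots,I_d).$$

*Proof.* Put $f(D)=\chi(\mathcal O_D)$ and $(\Delta_Zf)(D)=f(D+Z)-f(D)$ for $D,Z\in\mathcal D(X)$. The exact sequence
$$0\to\mathcal O_Z(-D)\to\mathcal O_{D+Z}\to\mathcal O_D\to0$$
gives
$$(\Delta_Zf)(D)=\chi(\mathcal O_Z(-D)).\tag{2}$$

We use Snapper's theorem [Kl, Ch. I, §1]. For a coherent sheaf $\mathcal F$ and line bundles $L_1,\dots,L_s$ on a projective scheme over a field, it says that $\chi(\mathcal F\otimes L_1^{n_1}\otimes\cdots\otimes L_s^{n_s})$ is a polynomial in $n\in\mathbb Z^s$ of degree at most $\dim\operatorname{Supp}\mathcal F$. Apply it to the factors of the finite $\mathfrak m$-adic filtration of $\mathcal O_Z$. By (2), all first differences of $n\mapsto f(\sum n_iD_i)$ are polynomials of degree at most $d-1$. Hence this function is a polynomial of degree at most $d$ on $\mathbb N^s$.

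Thus all $(d+1)$-fold differences of $f$ vanish, and
$$\langle D_1\cdots D_d\rangle:=\Delta_{D_1}\cdots\Delta_{D_d}f$$
is a constant. It is symmetric in the $D_i$. It is additive in each of them because $\Delta_{D+D'}=\Delta_D+\Delta_{D'}+\Delta_D\Delta_{D'}$. So it extends to the group generated by $\mathcal D(X)$, and (a) is Newton's expansion of a polynomial.

If $D_1$ and $D_2$ are disjoint, then $\mathcal O_X(-D_2)$ is trivial on $D_1$. Hence $\Delta_{D_2}\Delta_{D_1}f=0$ by (2), which proves (b).

For (c), apply Lemma 1.1 with $r=1$ and $M=I_1^{a_1}\cdots I_d^{a_d}$, where the $a_i$ are positive. Together with (a), it gives
$$e(I_1^{a_1}\cdots I_d^{a_d})=\Big\langle\Big(\sum_i a_iD(I_i)\Big)^d\Big\rangle .$$
Now compare the coefficients of $a_1\cdots a_d$. ∎

By (c), the symbol $\langle f\rangle$ of the introduction can be computed on a suitable model by substituting $D(I)$ for $[I]$. In particular, $[IJ]$ may be replaced by $[I]+[J]$ inside this symbol.

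**Theorem 1.3.** *Let $\varphi$ be a matrix whose columns generate $M$. Let $J_k$ be the ideal of $k\times k$ minors of its first $k$ rows, with $J_0=A$, and put $\delta_k=[J_k]-[J_{k-1}]$. Then*
$$e(C)=\langle h_d(\delta_1,\dots,\delta_r)\rangle .$$

*Proof.* Let $\varphi_k$ be the matrix formed by the first $k$ rows. Its entries lie in $\mathfrak m$ and its cokernel is a quotient of $C$. Hence $J_k$ is $\mathfrak m$-primary for $k\ge1$. Choose a model $X$ on which all $J_k$ are invertible, and let
$$\mathcal N_k\subseteq\mathcal O_XT_1\oplus\cdots\oplus\mathcal O_XT_k$$
be the subsheaf generated by the columns of $\varphi_k$. Thus $\mathcal N_0=0$ and $\mathcal N_r=\mathcal M^1$.

We first show that $\mathcal N_k$ is locally free of rank $k$. Near any point of $X$, one minor $\mu$ of $\varphi_k$ generates $J_k\mathcal O_X$, and $\mu$ is a non-zerodivisor. Let $v_1,\dots,v_k$ be its columns. They are linearly independent. For any other column $v$, Cramer's rule gives $\mu v=\sum\mu_iv_i$ with $\mu_i\in J_k$. Each $\mu_i$ is a multiple of $\mu$, and cancelling $\mu$ shows that $v$ is a combination of the $v_i$. So the $v_i$ form a local basis of $\mathcal N_k$.

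Dropping the last coordinate gives a surjection $\mathcal N_k\to\mathcal N_{k-1}$. Its kernel is locally free of rank one, so it equals $\mathcal O_X(-D_k)T_k$ for an effective Cartier divisor $D_k$. Let $t_k$ be a local equation of $D_k$, and lift $t_kT_k$ to a local section
$$u_k=t_kT_k+\sum_{l>k}c_{kl}T_l$$
of $\mathcal N_r$. By induction on $k$, the images of $u_1,\dots,u_k$ generate $\mathcal N_k$. The ideal of maximal minors depends only on the module generated by the columns, so locally $J_k\mathcal O_X=(t_1\cdots t_k)$. Therefore
$$D_k=D(J_k)-D(J_{k-1})\in\mathcal D(X).\tag{3}$$

Order the monomials $T^n$ of degree $p$ lexicographically, with $T_1>\dots>T_r$. Let $\mathcal F_n\subseteq\mathcal S_p$ be spanned by the monomials $\le T^n$, and let $\mathcal F_n'$ be spanned by those $<T^n$. These sheaves are defined on all of $X$, and $\mathcal F_n/\mathcal F'_n=\mathcal O_XT^n$.

Locally, $\mathcal M^p$ is generated by the products
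$$u^n=t^nT^n+\{\text{smaller monomials}\},\qquad |n|=p.$$
Each $t^n$ is a non-zerodivisor. So the leading term of a non-trivial combination $\sum a_nu^n$ is $a_nt^nT^n$, where $n$ is the largest index with $a_n\ne0$. It follows that the image of $\mathcal M^p\cap\mathcal F_n$ in $\mathcal F_n/\mathcal F'_n$ is $\mathcal O_X(-\sum n_kD_k)T^n$. Hence $\mathcal S_p/\mathcal M^p$ has a filtration with factors $\mathcal O_{\sum n_kD_k}$, and
$$\chi(\mathcal S_p/\mathcal M^p)=\sum_{|n|=p}\chi(\mathcal O_{n_1D_1+\dots+n_rD_r}).$$

Insert Lemma 1.2(a) and use the identity
$$\sum_{|n|=p}\binom{n_1}{\alpha_1}\cdots\binom{n_r}{\alpha_r}=\binom{p+r-1}{|\alpha|+r-1},$$
both sides of which are the coefficient of $z^p$ in $z^{|\alpha|}/(1-z)^{|\alpha|+r}$. We obtain
$$\chi(\mathcal S_p/\mathcal M^p)=\langle h_d(D_1,\dots,D_r)\rangle\frac{p^{d+r-1}}{(d+r-1)!}+O(p^{d+r-2}).$$
By Lemma 1.1, $e(C)=\langle h_d(D_1,\dots,D_r)\rangle$. The theorem follows from (3) and Lemma 1.2(c). ∎

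For the obvious presentation of a direct sum of cyclic modules we have $J_k=I_1\cdots I_k$. So Theorem 1.3 contains the following result of Kirby and Rees.

**Corollary 1.4** [KR2]. *For $\mathfrak m$-primary ideals $I_1,\dots,I_r$,*
$$e(A/I_1\oplus\cdots\oplus A/I_r)=\langle h_d([I_1],\dots,[I_r])\rangle .$$

In dimension two the formula is short. Unlike the formulas of [CLU], it does not require $A$ to be Gorenstein.

**Corollary 1.5.** *If $d=2$, then*
$$e(C)=\sum_{k=1}^re(J_k)-\sum_{k=1}^{r-1}e(J_k,J_{k+1}).$$

*Proof.* We have $2h_2(\delta_1,\dots,\delta_r)=(\sum\delta_k)^2+\sum\delta_k^2$ and $\sum\delta_k=[J_r]$. Expand the squares and apply Theorem 1.3. ∎

## 2. Associated multiplicities and direct sums of cyclic modules

The associated multiplicities of $C$ are Buchsbaum–Rim multiplicities of general quotients of $C$. This kind of reduction goes back to [KT] and [KR1]. We need a version that allows further conditions on the general element. Its proof uses filter-regular elements, as is done for mixed multiplicities of ideals in [TV, Section 1].

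**Lemma 2.1.** *Let $r\ge2$. There are finitely many proper subspaces of $F/\mathfrak mF$ such that, whenever the residue class of $x\in F$ lies in none of them, $\bar F=F/Ax$ is free of rank $r-1$ and $\bar C=F/(M+Ax)$ satisfies*
$$e^j(\bar C)=e^{j+1}(C)\qquad\text{for all } j\ge0 .$$

*Proof.* Let $G$ be the associated graded ring of $S$ with respect to $MS$. It is bigraded by
$$G_{i,n}=M^iS_n/M^{i+1}S_{n-1},\qquad S_{-1}=0,$$
and it is generated over $A$ by $G_{1,0}=M$ and $G_{0,1}=F/M$.

For each associated prime $P$ of $G$ with $P\not\supseteq G_{0,1}$, the preimage of $P\cap G_{0,1}$ is a proper submodule of $F$. By Nakayama's lemma its image in $F/\mathfrak mF$ is a proper subspace. Suppose that the class of $x$ avoids these subspaces and the zero subspace. Then $x$ is part of a basis of $F$.

Let $x^*$ be the image of $x$ in $G_{0,1}$. Every associated prime of $0:_Gx^*$ is an associated prime of $G$ containing $x^*$, so it contains $G_{0,1}$. Thus $0:_Gx^*$ is annihilated by a power of $G_{0,1}G$. Since it is finitely generated, there is an $n_0\ge 1$ with
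$$(0:_Gx^*)_{i,n}=0\qquad\text{for all } i\ge0,\ n\ge n_0 .$$

The module $S_{p+q-1}/M^pS_{q-1}$ is filtered with factors $G_{i,p+q-1-i}$ for $0\le i<p$, and all these second indices are at least $q$. Hence for $q\ge n_0$ the sequence
$$0\to S_{p+q-1}/M^pS_{q-1}\xrightarrow{\ x\ }S_{p+q}/M^pS_q\to\bar S_{p+q}/\bar M^p\bar S_q\to0$$
is exact, where $\bar S=S/xS$ and $\bar M$ is the image of $M$ in $\bar F$. So the function $\bar\Lambda$ of $\bar C$ satisfies
$$\bar\Lambda(p,q)=\Lambda(p,q)-\Lambda(p,q-1).$$
Comparing the terms of degree $d+r-2$ gives the assertion. ∎

Suppose that the residue field is infinite. Then we can choose $x_r,x_{r-1},\dots,x_2\in F$ successively so that the image of $x_k$ in
$$F_k:=F/(Ax_{k+1}+\dots+Ax_r)$$
satisfies the condition of Lemma 2.1 for the image of $M$ in $F_k$. Complete these elements to a basis $x_1,\dots,x_r$ of $F$. We call such a basis *general*.

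**Theorem 2.2.** *Write $\varphi$ in a general basis of $F$, and define $J_k$ and $\delta_k$ as in Theorem 1.3. Then for $0\le j\le r-1$,*
$$e^j(C)=\langle h_d(\delta_1,\dots,\delta_{r-j})\rangle .$$

*Proof.* Put $k=r-j$ and $C_k=F/(M+Ax_{k+1}+\dots+Ax_r)$. Applying Lemma 2.1 $j$ times gives $e^j(C)=e^0(C_k)=e(C_k)$. The first $k$ rows of $\varphi$ present $C_k$, and the ideals attached to this presentation are $J_1,\dots,J_k$. Now apply Theorem 1.3. ∎

For the rest of this section let
$$C=A/I_1\oplus\cdots\oplus A/I_r,$$
where $I_1,\dots,I_r$ are $\mathfrak m$-primary. Put $E_0=A$ and
$$E_k:=\sum_{i_1<\dots<i_k}I_{i_1}\cdots I_{i_k}.$$
These are the Fitting ideals of $C$.

**Theorem 2.3.** *For $1\le k\le r$,*
$$e^{r-k}(C)=\big\langle h_d\big([E_1],[E_2]-[E_1],\dots,[E_k]-[E_{k-1}]\big)\big\rangle .$$

*Proof.* Passing to $A[t]_{\mathfrak mA[t]}$ preserves all lengths involved. So we may assume that the residue field is infinite. We have $M=I_1T_1\oplus\cdots\oplus I_rT_r$. We claim that a general basis can be chosen with the following additional property for each $k$:

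$(*)$ any $k$ of the images of $T_1,\dots,T_r$ form a basis of $F_k$.

This holds for $k=r$. Suppose that it holds for some $k\ge2$. Then any $k-1$ of the images span a hyperplane of $F_k/\mathfrak mF_k$. Choose $x_k$ to avoid these finitely many hyperplanes as well as the subspaces of Lemma 2.1. Then $x_k$ and any $k-1$ of the images form a basis of $F_k$, so $(*)$ holds for $k-1$. This proves the claim.

Take as columns of $\varphi$ the elements $aT_i$, where $a$ runs through a finite generating set of $I_i$, and write them in the basis just chosen. The columns of the first $k$ rows are the images of these elements in $F_k$. A $k\times k$ minor vanishes if two of its columns belong to the same index $i$. The minor with columns $a_1T_{i_1},\dots,a_kT_{i_k}$, where $i_1<\dots<i_k$, is a unit times $a_1\cdots a_k$ by $(*)$. Hence $J_k=E_k$ for all $k$, and Theorem 2.2 applies. ∎

If $I_1\subseteq\cdots\subseteq I_r$, then $E_k=I_{r-k+1}\cdots I_r$. Theorem 2.3 and Corollary 1.4 then give the formula of Kirby and Rees [KR2],
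$$e^j(C)=e(A/I_{j+1}\oplus\cdots\oplus A/I_r).$$

We now extend this formula to arbitrary ideals by inclusion and exclusion. Below, $U$ and $V$ denote non-empty subsets of $\{1,\dots,r\}$. Put
$$I_U:=\sum_{i\in U}I_i,\qquad c_k(U):=(-1)^{|U|-1-r+k}\binom{|U|-1}{r-k}.$$
The $c_k(U)$ are the classical coefficients that express an order statistic by minima.

**Lemma 2.4.** *For elements $b_1,\dots,b_r$ of an abelian group and $1\le k\le r$,*
$$b_k=\sum_Uc_k(U)\,b_{\min U}.$$

*Proof.* There are $\binom{r-i}{u}$ sets $U$ with $\min U=i$ and $|U|=u+1$. So the coefficient of $b_i$ on the right is
$$\sum_u(-1)^{u-(r-k)}\binom{r-i}{u}\binom{u}{r-k}.$$
By binomial inversion this is $1$ for $i=k$ and $0$ otherwise. ∎

The next lemma turns polynomial identities among minima of real numbers into identities among mixed multiplicities. The idea behind it is Billera's description of piecewise polynomials by face rings [Bi].

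**Lemma 2.5.** *Let $f$ be a form of degree $d$ in variables $y_U$. Suppose that $f$ vanishes under the substitution $y_U=\min_{i\in U}a_i$ for every $a\in\mathbb R^r$. Then $\langle f(([I_U])_U)\rangle=0$.*

*Proof.* Choose a model $X$ on which all $I_U$ are invertible. If an ideal $(s,t)$ of a local ring is principal, then $s$ or $t$ generates it. So the stalks of the ideals $I_i\mathcal O_X$ at any point are totally ordered by inclusion. Hence $X$ is covered by open sets $W$, each having a permutation $\sigma$ such that
$$D(I_{\sigma(1)})\le\dots\le D(I_{\sigma(r)})\quad\text{on } W.\tag{4}$$

Let $Z_V$ be the closed subscheme defined by
$$I_V\mathcal O_X:\bigcap_{i\notin V}I_i\mathcal O_X,$$
where the empty intersection is $\mathcal O_X$. We describe it on $W$. For $V_l=\{\sigma(l),\dots,\sigma(r)\}$ we have
$$Z_{V_l}=D(I_{\sigma(l)})-D(I_{\sigma(l-1)})\quad\text{on }W,$$
the last term being $0$ for $l=1$. If $V$ is none of the $V_l$, then some element of $V$ precedes some element outside $V$ in the order given by $\sigma$. In that case the colon ideal is the unit ideal on $W$.

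Thus every $Z_V$ belongs to $\mathcal D(X)$, and $Z_V$ and $Z_{V'}$ are disjoint unless one of $V,V'$ contains the other. Moreover,
$$D(I_U)=\sum_{V\supseteq U}Z_V,$$
because on $W$ the sum telescopes to $D(I_{\sigma(l)})$, where $l$ is the least index with $\sigma(l)\in U$.

Let $g$ be the form in variables $z_V$ obtained from $f$ by substituting $y_U=\sum_{V\supseteq U}z_V$. By Lemma 1.2(c), we must show that $\langle g((Z_V)_V)\rangle=0$.

Give non-negative real values to the $z_V$ belonging to a fixed chain of subsets, and set the other $z_V$ equal to zero. For $a_i=\sum_{V\ni i}z_V$ we then have
$$\sum_{V\supseteq U}z_V=\min_{i\in U}a_i\qquad\text{for all }U.$$
So $g$ vanishes at all such points. Hence no monomial supported on a chain occurs in $g$. Every monomial of $g$ therefore involves two incomparable sets, and it contributes zero by Lemma 1.2(b). ∎

**Theorem 2.6.** *For $1\le k\le r$,*
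$$e^{r-k}(C)=\sum_{U_1,\dots,U_k}c_1(U_1)\cdots c_k(U_k)\;e(A/I_{U_1}\oplus\cdots\oplus A/I_{U_k}).$$

*Proof.* Let $X$ be the model used in Lemma 2.5. On an open set where (4) holds, $E_l\mathcal O_X=I_{\sigma(1)}\cdots I_{\sigma(l)}\mathcal O_X$. So $E_l$ is invertible on $X$, and $D(E_l)-D(E_{l-1})=D(I_{\sigma(l)})$ on this open set. Since $c_l(U)$ depends only on $|U|$, Lemma 2.4 applies to every ordering of the indices. It gives
$$D(E_l)-D(E_{l-1})=\sum_Uc_l(U)D(I_U)\tag{5}$$
on all of $X$.

Put $L_l=\sum_Uc_l(U)y_U$ and
$$f=h_d(L_1,\dots,L_k)-\sum_{U_1,\dots,U_k}c_1(U_1)\cdots c_k(U_k)\,h_d(y_{U_1},\dots,y_{U_k}).$$
Let $a\in\mathbb R^r$ have entries $a_{(1)}\le\dots\le a_{(r)}$ in increasing order. For every function $\psi:\mathbb R\to\mathbb R$, Lemma 2.4 gives
$$\psi(a_{(l)})=\sum_Uc_l(U)\,\psi\big(\min_{i\in U}a_i\big).$$
Substitute $y_U=\min_{i\in U}a_i$ in $f$. Taking $\psi$ to be the identity shows that the first term of $f$ becomes $h_d(a_{(1)},\dots,a_{(k)})$. Applying the same formula to each argument of $h_d$ in turn shows that the sum subtracted from it has the same value.

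Lemma 2.5 now gives $\langle f(([I_U])_U)\rangle=0$. The first term of $f$ contributes $e^{r-k}(C)$ by (5) and Theorem 2.3. The other terms are evaluated by Corollary 1.4. ∎

The coefficient $c_l(U)$ vanishes for $|U|\le r-l$, so only few terms occur when $k$ is small. For $k=1,2$ we recover Hayasaka's results.

**Corollary 2.7** [Ha1], [Ha2]. *Put $I=I_1+\dots+I_r$ and $I_i'=\sum_{l\ne i}I_l$. Then $e^{r-1}(C)=e(I)$, and for $r\ge2$,*
$$e^{r-2}(C)=\sum_{i=1}^re(A/I\oplus A/I_i')-(r-1)(d+1)\,e(I).$$

*Proof.* The only non-zero $c_1(U)$ is $1$, for $|U|=r$. The non-zero $c_2(U)$ are $1$ for $|U|=r-1$ and $-(r-1)$ for $|U|=r$. Finally, $e(A/I\oplus A/I)=(d+1)e(I)$ by Corollary 1.4. ∎

## 3. Newton polyhedra

To pass to volumes, we first restate our formulas in terms of Samuel multiplicities of products. Let
$$\Sigma_k=\{t\in\mathbb R_{\ge0}^k\mid t_1+\dots+t_k=1\},$$
with the measure $dt=dt_1\cdots dt_{k-1}$. For $k=1$ this is a unit point mass.

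**Proposition 3.1.** *Let $J_1,\dots,J_k$ be $\mathfrak m$-primary ideals, let $J_0=A$, and put $\delta_l=[J_l]-[J_{l-1}]$. Let $P$ be the form of degree $d$ with $P(a)=e(J_1^{a_1}\cdots J_k^{a_k})$ for positive integers $a_l$. Then*
$$\langle h_d(\delta_1,\dots,\delta_k)\rangle=\frac{(d+k-1)!}{d!}\int_{\Sigma_k}P(t_1-t_2,\dots,t_{k-1}-t_k,t_k)\,dt .$$

*Proof.* We have $P(a)=\langle(\sum a_l[J_l])^d\rangle$ for all real $a$. So the integrand equals $\langle(\sum t_l\delta_l)^d\rangle$. Expand it by the multinomial theorem, and use
$$\int_{\Sigma_k}t^\alpha\,dt=\frac{\alpha_1!\cdots\alpha_k!}{(d+k-1)!}\qquad\text{for }|\alpha|=d.\qquad ∎$$

Now let $A$ be the localization of $K[x_1,\dots,x_d]$ at the origin, where $K$ is a field. The *Newton polyhedron* $\Gamma(I)$ of an $\mathfrak m$-primary monomial ideal $I$ is the convex hull of the exponents of its monomials. Write $\operatorname{covol}\Gamma$ for the volume of $\mathbb R^d_{\ge0}\setminus\Gamma$. Then $e(I)=d!\operatorname{covol}\Gamma(I)$ [Te2], and $\Gamma(IJ)=\Gamma(I)+\Gamma(J)$.

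For such polyhedra $\Gamma_1,\dots,\Gamma_k$, there is therefore a form $Q$ of degree $d$ with $Q(a)=\operatorname{covol}(a_1\Gamma_1+\dots+a_k\Gamma_k)$ for positive integers $a_l$. Put
$$v(\Gamma_1,\dots,\Gamma_k):=(d+k-1)!\int_{\Sigma_k}Q(t_1-t_2,\dots,t_{k-1}-t_k,t_k)\,dt .$$

**Corollary 3.2.**

(a) *Let $C\neq0$ be a $\mathbb Z^d$-graded module of finite length over $K[x_1,\dots,x_d]$, and let $\varphi$ be a minimal homogeneous presentation matrix. Then the ideals $J_k$ of Theorem 1.3 are monomial, and*
$$e(C)=v(\Gamma(J_1),\dots,\Gamma(J_r)).$$

(b) *Let $C=A/I_1\oplus\cdots\oplus A/I_r$ with $\mathfrak m$-primary monomial ideals $I_i$. Let $\Gamma_l$ be the convex hull of the union of the sums $\Gamma(I_{i_1})+\dots+\Gamma(I_{i_l})$ for $i_1<\dots<i_l$. Then for $1\le k\le r$,*
$$e^{r-k}(C)=v(\Gamma_1,\dots,\Gamma_k).$$

*Proof.* In (a), every minor of $\varphi$ is homogeneous for the $\mathbb Z^d$-grading, so it is a scalar multiple of a monomial. In (b), we have $\Gamma_l=\Gamma(E_l)$. Now combine Proposition 3.1 with Theorems 1.3 and 2.3. ∎

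In the following examples $d=2$ and $\mathfrak m=(x,y)$.

**Example.** For $a,b\ge1$, the module $C=\mathfrak m/(x^{a+1},y^{b+1})$ is presented by
$$\varphi=\begin{pmatrix}y&x^a&0\\-x&0&y^b\end{pmatrix}.$$
Here $J_1=(x^a,y)$ and $J_2=(x^{a+1},x^ay^b,y^{b+1})$. Their Newton polygons give
$$e(J_1)=a,\qquad e(J_2)=(a+1)(b+1),\qquad e(J_1,J_2)=a+1 .$$
Hence $e(C)=(a+1)(b+1)-1=\ell(C)$ by Corollary 1.5. This agrees with the theorem of [BR] that $e(C)=\ell(C)$ when $A$ is Cohen–Macaulay and $\varphi$ has $d+r-1$ columns.

**Example.** The first multiplicity not covered by [KR2], [Ha1] and [Ha2] is $e^1$ of a sum of four cyclic modules. Let $I=(x^2,y)$, $J=(x,y^2)$ and $C=(A/I)^2\oplus(A/J)^2$. Then
$$E_1=\mathfrak m,\qquad E_2=\mathfrak m^2,\qquad E_3=\mathfrak mIJ,\qquad E_4=I^2J^2 .$$
The successive differences in Theorem 2.3 may be replaced by $[\mathfrak m],[\mathfrak m],z,z$, where $z=[I]+[J]-[\mathfrak m]$. We have $e(I)=e(J)=2$ and $e(\mathfrak m)=e(\mathfrak m,I)=e(\mathfrak m,J)=e(I,J)=1$. So $\langle z^2\rangle=3$ and $\langle z[\mathfrak m]\rangle=1$, which gives
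$$e^0(C)=16,\qquad e^1(C)=8,\qquad e^2(C)=3,\qquad e^3(C)=1 .$$

Our last example shows that, for an arbitrary module, the ideals $J_k$ of Theorem 2.2 cannot be replaced by the Fitting ideals as in Theorem 2.3.

**Example.** Let $F=A^2$ and $M=A(xT_1+yT_2)+\mathfrak m^NF$ with $N\ge2$. In any basis of $F$, the first row of $\varphi$ generates an ideal $J_1=(w)+\mathfrak m^N$ with $w\in\mathfrak m\setminus\mathfrak m^2$. Theorem 2.2 gives $e^1(F/M)=e(J_1)=N$. The ideal generated by all entries of $\varphi$ is $\mathfrak m$, and its multiplicity is $1$.
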